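\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
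\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Counting obstructed diagonal quartic surfaces]{Counting diagonal
quartic surfaces with a Brauer-Manin obstruction by quadratic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Santens' asymptotic formula for the number of
diagonal quartic surfaces of bounded height with a Brauer-Manin obstruction
to the Hasse principle, including its refinement according to the product of
the coefficients. A scaling symmetry of the local invariants shows that half
of the candidate surfaces are obstructed. The candidates are then counted
using one lemma on quadratic characters and Euler products at real points.
\end{abstract}
\maketitle
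\tableofcontents

\section{Introduction}
When a smooth projective variety $X$ over $\Q$ has points in every completion
but no rational point, the reason can often be found in its Brauer group. Each
class in $\Br(X)$ imposes a reciprocity condition on the adelic points, and
$X$ has a \emph{Brauer-Manin obstruction to the Hasse principle} if it has
adelic points but none of them satisfies all these conditions. We are
interested in how often this happens for the K3 surfaces
\[
 X_{\ba}:\ a_0x_0^4+a_1x_1^4+a_2x_2^4+a_3x_3^4=0,
 \qquad \ba\in\Z_{\neq0}^4 .
\]

Their Brauer groups are known by the work of Bright \cite{Bri02}, Ieronymou
and Skorobogatov \cite{IS15}, and Gvirtz and Skorobogatov \cite{GS22}. The
everywhere locally soluble ones have positive density \cite{BBL16}, while the
obstructed ones have density zero \cite{Bri11}. For diagonal K3 surfaces of
degree $2$, Gvirtz, Loughran and Nakahara \cite{GLN22} determined the order of
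growth of the number of obstructed surfaces. For quartics, Santens
\cite{San23} obtained an asymptotic formula, and Shaw \cite{Sha24} has since
done the same for diagonal del Pezzo surfaces of degree $2$.

Let $N^{\Br}(T)$ be the set of $\ba\in\Z_{\neq0}^4$ with $\max|a_i|\le T$ for
which $X_{\ba}$ has a Brauer-Manin obstruction to the Hasse principle. Our aim
is a simpler proof of the following theorem.

\begin{theorem}[Santens]\label{thm:main}
We have $\#N^{\Br}(T)\sim AT^2(\log T)^{33/8}$ for some constant $A>0$.
\end{theorem}

We also recover his sharper statement, which implies Theorem \ref{thm:main}.
Put $\theta_{\ba}=a_0a_1a_2a_3$. Split $N^{\Br}(T)$ into
$N^{\Br}_{=\square}(T)$, $N^{\Br}_{=-\square}(T)$ and
$N^{\Br}_{\neq\pm\square}(T)$ according to whether $\theta_{\ba}$ is a square,
minus a square, or neither.

\begin{theorem}[Santens]\label{thm:cases}
For certain constants $A,B>0$ we have
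\begin{align*}
 \#N^{\Br}_{=\square}(T)&\ll T^2(\log T)^2,\\
 \#N^{\Br}_{=-\square}(T)&\sim AT^2(\log T)^{33/8},\\
 \#N^{\Br}_{\neq\pm\square}(T)&\sim BT^2(\log T)^{45/16}.
\end{align*}
\end{theorem}

\begin{remark}
The same holds, with other positive constants, if only primitive vectors $\ba$
are counted. See Remark \ref{rem:primitive}.
\end{remark}

The overall plan is taken from \cite{San23}. We use the same earlier results
on Brauer groups and the same factorisation
$a_i=A_iu_i^2\prod_{j\ne i}t_{ij}$. We also use Santens' idea of following one
quaternion algebra $\cA$ as $\bu$ varies, so as to show that it obstructs half
of the surfaces on which all its local invariants are constant. He carries
this out by extending Heath-Brown's method of linked variables \cite{HB93} to
quartic residue symbols. This calls for bilinear estimates over number fields,
a uniform Selberg-Delange theorem for frobenian functions, the analysis of a
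sum in $46$ variables and a version of the hyperbola method. Three
observations replace all of these.

\begin{enumerate}
\item For fixed $\bA$ and $\bt$, the obstruction is governed by a function
$s(\bu)\in\{0,\pm1\}$ on a finite group of exponent $2$. Multiplying all four
$u_i$ by a suitable element reverses the sign of $s$. This gives the
proportion one half at once (Lemma \ref{lem:half}).
\item If we sum over $\bu$ first, then only the means of $s$ and $s^2$ matter.
All the quartic information sits in their other Fourier coefficients, which
are simply bounded by $1$. So only quadratic Dirichlet characters occur.
\item The remaining sum over $\bt$ has non-negative terms and a logarithmic
weight. It is therefore determined by the values of its Dirichlet series at
real points, through Karamata's polynomial approximation argument
\cite{Kar30}.
\end{enumerate}

The dependence on a scalar used in (1) also underlies the closing remark of
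\cite{Bri11} and the failure of strong approximation on a quadric cone in
\cite{BK19}. The expansion in Jacobi symbols in (3) is familiar from the
counting of soluble conics \cite{Guo95,FI10}. Our Tauberian step gives no rate
of convergence. We do not discuss the separate theorem of \cite{San23} that
$\cA$ has no uniform formula.

\subsection{Structure}
Section \ref{sec:alg} states the results on Brauer groups that we quote.
Section \ref{sec:BM} finds a generator of the Brauer group for all but a few
surfaces and computes its local invariants with Hilbert symbols. Section
\ref{sec:an} contains the estimates for character sums. The counting is done
in Section \ref{sec:count}.

\subsection{An interpretation of the exponents}\label{sec:exp}
Suppose that an odd prime $p$ divides exactly two of the $a_i$, each once, and
let $\theta=\theta_{\ba}$. Lemma \ref{lem:two} shows that the probability that
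$X_{\ba}(\Q_p)$ is non-empty and $\cA$ is constant on it is the following
number $g(p)$.
\[
\begin{array}{c|cc}
 g(p)&\theta\in\Q_p^{\times2}&\theta\notin\Q_p^{\times2}\\ \hline
 p\equiv1\bmod4&3/8&0\\
 p\equiv3\bmod4&1/2&1
\end{array}
\]
For a fixed square class $\theta$, the mean of $g$ over the primes is
\begin{equation}\label{eq:M}
 M=\tfrac{11}{16}\ \text{ if }\theta\in-\Q^{\times2},\qquad
 M=\tfrac{15}{32}\ \text{ if }\theta\notin\pm\Q^{\times2}.
\end{equation}
There are six pairs of coefficients, and the exponents $33/8$ and $45/16$ are
the two values of $6M$.

\subsection{Notation and Conventions}
We write $\{i,j,k,l\}=\{0,1,2,3\}$. A subscript $ij$ is an unordered pair, and
$\one$ is a tuple of ones. The Hilbert symbol $(\cdot,\cdot)_v$ takes values
in $\{\pm1\}$, and $\omega(n)$ is the number of primes dividing $n$. The
parameter $T$ is always large, and
\[
 L=\log T,\qquad Z=\exp\big((\log L)^2\big).
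\]

For a squarefree integer $d\ne1$, let $\chi_d(r)$ be the Jacobi symbol
$\Jac{d}{r}$ for odd $r\in\N$, and $0$ for even $r$. This is a non-principal
character modulo $4|d|$. We put $\chi_1=1$ and $\chi_{dc^2}=\chi_d$. The table
above then says that
\begin{equation}\label{eq:g}
 g=\tfrac1{32}\,(15-9\chi_{-1}-\chi_\theta+7\chi_{-\theta}).
\end{equation}
For even squarefree $n\in\N$ let
$G_n=\prod_{p\mid n}\Z_p^\times/\Z_p^{\times2}$. Its $2^{\omega(n)+1}$
characters are the $\chi_d$ with $d\mid n$. Here and below a divisor called
$d$ may have either sign.

\section{Algebraic preliminaries}\label{sec:alg}
\subsection{The Brauer group}
We quote three results, all of which are also inputs to \cite{San23}. As usual
$\Br_1(X)$ is the kernel of $\Br(X)\to\Br(X_{\overline\Q})$.

\begin{theorem}\label{thm:known}
Let $\ba\in\Z_{\ne0}^4$, and suppose that $X=X_{\ba}$ is everywhere locally
soluble.
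\begin{enumerate}
\item \textup{\cite[Corollary 7.10]{Bri15}} There is an absolute constant
$p_0$ such that $X$ has no Brauer-Manin obstruction if $v_p(\theta_{\ba})=1$
for some prime $p>p_0$.
\item \textup{\cite[Theorem 1.1]{IS15}, \cite[Main theorem]{GS22}} If
$4\nmid v_p(\theta_{\ba})$ for some prime $p>5$, then $\Br(X)=\Br_1(X)$.
\item \textup{\cite[Appendix A]{Bri02}} Suppose that no $a_ia_j$ with $i\ne j$
lies in $\{\pm1,\pm2\}\Q^{\times2}$, and that
\[
 F=\Q\big(\mu_8,\sqrt[4]{a_1/a_0},\sqrt[4]{a_2/a_0},\sqrt[4]{a_3/a_0}\big)
\]
has degree at least $128$. Then $\Br_1(X)/\Br(\Q)$ has order $2$.
\end{enumerate}
\end{theorem}

Part (3) covers five cases of Bright's classification. One is the generic
Galois group of order $256$. The others are its four subgroups of index $2$
that correspond to $\theta_{\ba}\in\{\pm1,\pm2\}\Q^{\times2}$. As noted in
\cite[\S2.3]{San23}, one step in the proof of (1) is valid only for covers of
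degree prime to $p$. No other covers occur for large $p$, since the order of
$\Br(X)/\Br(\Q)$ is bounded.

\subsection{Factorising the coefficients}
Fix a sufficiently large absolute constant $p_0>36$ as in Theorem
\ref{thm:known}(1), and let
\[
 \Phi=\{\bA\in\Z_{\ne0}^4: v_p(\theta_{\bA})\notin\{1,2\}
 \text{ for all }p>p_0\}.
\]
For $\bA\in\Phi$, let $m=m_{\bA}$ be the product of the primes $p$ with
$p\le p_0$ or $p\mid\theta_{\bA}$. We have
\begin{equation}\label{eq:Phi}
 \sum_{\bA\in\Phi}|\theta_{\bA}|^{-2/5}
 \ll\prod_p\big(1+O(p^{-6/5})\big)<\infty .
\end{equation}
A prime with $v_p(\theta_{\ba})=2$ divides either one coefficient twice or two
coefficients once. By Theorem \ref{thm:known}(1), each $\ba\in N^{\Br}(T)$
therefore has a unique factorisation
\begin{equation}\label{eq:fact}
 a_i=b_iu_i^2,\qquad b_i=A_i\prod_{j\ne i}t_{ij},\qquad
 m_{\bA}\prod_iu_i\prod_{ij}t_{ij}\ \text{ squarefree},
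\end{equation}
with $\bA\in\Phi$, $\bt\in\N^6$ and $\bu\in\N^4$. The numbers
$\theta_{\ba},\theta_{\bb},\theta_{\bA}$ agree up to squares. We write $\theta$
for any of them when only the square class matters.

\begin{definition}
A vector $\ba$ of the form \eqref{eq:fact} is \emph{typical} if $\bu\ne\one$
and at least two of the numbers $t_{01}t_{23}$, $t_{02}t_{13}$, $t_{03}t_{12}$
exceed $1$.
\end{definition}

\section{Computations for the Brauer-Manin obstruction}\label{sec:BM}
\subsection{Constructing Brauer group elements}
We recall the algebra of \cite[Lemma 2.1]{Bri11}. Let the ground field $K$ be
$\Q$ or one of its completions, let $a_i=b_iu_i^2$ with $b_i,u_i\in K^\times$,
and write $X=X_{\ba}$. Put $\langle y,z\rangle=\sum b_iy_iz_i$ and let
$Y_{\bb}$ be the quadric $\langle y,y\rangle=0$. Then
\[
 \pi(x)=(u_0x_0^2,u_1x_1^2,u_2x_2^2,u_3x_3^2)
\]
defines a morphism $X\to Y_{\bb}$. Given a non-zero $P\in K^4$ with
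$\langle P,P\rangle=0$, define the quaternion algebra
\[
 \cA=(\theta,f),\qquad f=\langle P,\pi(x)\rangle/x_0^2 .
\]
If $K=\Q$ and $X$ is everywhere locally soluble, then such a $P$ exists by the
Hasse-Minkowski theorem.

If $\theta$ is a square, then $\cA=0$. Otherwise the tangent plane at $P$ cuts
$Y_{\bb}$ in two lines, exchanged by the conjugation $\sigma$ of
$K(\sqrt\theta)/K$. Let $E$ be the pullback of one of them and let
$H=\{x_0=0\}$. Then
\begin{equation}\label{eq:div}
 \dv f=(1+\sigma)(E-H),
\end{equation}
so $\cA$ is unramified, that is, $\cA\in\Br(X)$. A different $P$ replaces $E$
by a linearly equivalent divisor, and so multiplies $f$ by a norm and a
constant. A different factorisation $a_i=b_iu_i^2$ only rescales the
coordinates of the quadric. Hence $\cA$ depends only on $\ba$, up to
$\Br(K)$.

\begin{proposition}\label{prop:gen}
Let $\ba$ be typical and let $X=X_{\ba}$ be everywhere locally soluble.
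\begin{enumerate}
\item If $\theta\notin\Q^{\times2}$, then $\cA$ generates $\Br(X)/\Br(\Q)$.
\item If $\theta\in\Q^{\times2}$, then $X$ has no Brauer-Manin obstruction.
\end{enumerate}
\end{proposition}

\begin{proof}
Kummer theory embeds $\Gal(F/\Q(\mu_8))$ in the group
$\mu_4^4/\mu_4\cong(\Z/4\Z)^4/\langle\one\rangle$ of diagonal automorphisms of
$X_{\overline\Q}$. This respects the actions on the $48$ lines, which generate
$\Pic X_{\overline\Q}$. The inertia group at an odd prime $p$ is generated by
$(v_p(a_i))_i$. Since $\ba$ is typical, after permuting the indices the
inertia groups at the primes dividing the $t_{ij}$ and $u_i$ supply
$(1,1,0,0)$, $(1,0,1,0)$ and twice a basis vector. These elements fix
$\sqrt\theta$. They generate the group of vectors with even sum, which has
order $32$ and contains all sign changes $x_i\mapsto\pm x_i$. In particular
$[F:\Q]\ge128$.

Moreover, $a_ia_j$ has odd valuation at the primes dividing
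$t_{ik}t_{il}t_{jk}t_{jl}>1$, and $v_p(\theta_{\ba})=2$ at these primes. So
$\Br(X)/\Br(\Q)$ has order $2$ by Theorem \ref{thm:known}.

(1) Suppose that $\cA$ is constant. As $X$ is everywhere locally soluble, this
constant is split by $\Q(\sqrt\theta)$. So $f$ is a constant times the norm of
a function $h$. By \eqref{eq:div} the divisor $E-H-\dv h$ has norm zero, so it
equals $D-\sigma D$ for a divisor $D$ over $\Q(\sqrt\theta)$.

We now work in $\Pic X_{\overline\Q}$. The class of $D$ is fixed by the eight
sign changes, which form the Galois group of $\pi$. Thus $8D=\pi^*\pi_*D$, and
$D=rE+r'H$ with $r,r'\in\Q$. Since $\sigma E=2H-E$, we get $r=1/2$. A line
$x_0=\alpha x_1$, $x_2=\beta x_3$ on $X$ maps to a line on the quadric, and
replacing $\beta$ by $\sqrt{-1}\beta$ changes the ruling. So some line on $X$
has intersection number $0$ with $E$. Intersecting it with $D$ gives
$r'\in\Z$. Hence $E/2$ is an integral class, of square $0$ and degree $2$. By
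Riemann-Roch it moves in a pencil. This is absurd, as a complex K3 surface is
not covered by lines and conics.

(2) We use a form of Swinnerton-Dyer's algebra \cite{SD00}, as is done in
\cite{San23}. We may assume that a prime $p$ divides $u_3$. Choose $r\in\Q$
with $r^2=a_0a_3/a_1a_2$, so that $v_p(r)=1$, and let
$\alpha=\sqrt{-a_1/a_0}$. Define $z_0,z_1\in\Q(X)$ by
\[
 z_0\pm\alpha z_1=\frac{x_0^2\pm\alpha x_1^2}{x_2^2\pm r\alpha x_3^2}.
\]
The equation of $X$ gives $a_0z_0^2+a_1z_1^2+a_2=0$. This conic is therefore
everywhere locally soluble, so it has a point $(c_0:c_1:c_2)$ with coprime
integer coordinates. Put
\[
 \cB=(-r\alpha^2,h),\qquad h=a_0c_0z_0+a_1c_1z_1+a_2c_2 .
\]
On the conic, the divisor of $h$ is twice a point minus the two points at
infinity. So $\cB$ is unramified along every prime divisor of $X$ where $z_0$
and $z_1$ are regular. Along any other prime divisor, $z_0/z_1$ reduces to
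$\pm\alpha$, so the residue field contains $\alpha$. Choose its sign so that
$z_0+\alpha z_1$ has a pole and $z_0-\alpha z_1$ has a zero. Then
$x_2^2=-r\alpha x_3^2$ and $x_0^2=\alpha x_1^2$ on the divisor, so
$-r\alpha^2=(x_0x_2/x_1x_3)^2$ in the residue field. By purity,
$\cB\in\Br(X)$.

Every $\F_p$-point of the curve $a_0x_0^4+a_1x_1^4+a_2=0$ lifts to a point
$(x_0:x_1:1:0)\in X(\Q_p)$. At this point $z_0=x_0^2$ and $z_1=x_1^2$, and
$\cB$ has Hilbert symbol $\Jac{h}{p}$ provided that $h$ is a unit there. Over
$\overline\F_p$, the function field of the curve is obtained from that of the
conic by adjoining $\sqrt{z_0}$ and $\sqrt{z_1}$. None of
$h,hz_0,hz_1,hz_0z_1$ is a square on the conic: the first has odd order at
infinity, and the others have odd order at a zero of $z_0$ or $z_1$. So $h$ is
not a square on the curve, even over $\overline\F_p$. By Weil's bound
$\Jac{h}{p}$ takes both values $\pm1$, since $p_0$ is large. Thus $\cB$
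generates $\Br(X)/\Br(\Q)$ and gives no obstruction.
\end{proof}

\begin{remark}
In \cite[\S3.2]{San23}, $\cA$ is said to be non-constant whenever some
$p\mid t_{ij}$ has $\theta\notin\Q_p^{\times2}$. A further hypothesis is
needed, since $\cA=(-1,1+x_1^2/x_0^2)=0$ for $\ba=(1,-1,p,p)$ with
$p\equiv3\bmod4$. This is why we argue with the Picard group in (1).
\end{remark}

\subsection{Local computations}
Now let $K=\Q_v$. The value of $\cA$ at $x\in X_{\ba}(\Q_v)$ is a locally
constant function of $x$, so we may always disregard the points on a given
curve. Away from $\langle P,\pi(x)\rangle=0$ this value is the symbol
$(\theta,\langle P,\pi(x)\rangle)_v$. For fixed $\bb$ and $P$, define
\[
 s_v(\bu)=\begin{cases}
 \pm1&\text{if $X_{\ba}(\Q_v)\ne\emptyset$ and the symbol is constantly
 $\pm1$ on it},\\
 0&\text{otherwise}.
 \end{cases}
\]
Let $\lambda,c_0,\dots,c_3\in\Q_v^\times$. Replacing $u_i$ by
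$\lambda c_i^2u_i$ and $x_i$ by $x_i/c_i$ multiplies the vector $\pi(x)$ by
$\lambda$. This gives the \emph{scaling relation}
\begin{equation}\label{eq:scale}
 s_v(\lambda c_0^2u_0,\dots,\lambda c_3^2u_3)=(\theta,\lambda)_v\,s_v(\bu).
\end{equation}

The number $\eta_v(\ba)=s_v(\bu)^2\in\{0,1\}$ does not depend on $P$ or on the
factorisation. By \eqref{eq:scale} it depends only on the $a_i$ modulo fourth
powers. We set $\eta_v(\ba)=0$ if no $P$ exists. Finally, let
\[
 \rho_p(\bb)=\text{the mean of }\eta_p(b_0u_0^2,\dots,b_3u_3^2)
 \text{ over }\bu\in(\Z_p^\times/\Z_p^{\times2})^4 .
\]
This is unchanged when the $b_i$ are multiplied by squares of units.

\begin{lemma}\label{lem:one}
Let $p>36$, $b_i\in\Z_p^\times$, $u_i\in\Z_p$ and $v_p(u_0u_1u_2u_3)\le1$. If
$P\in\Z_p^4$ is primitive, then $s_p(\bu)=1$.
\end{lemma}

\begin{proof}
At least three of the $a_i$ are units. A smooth plane quartic over $\F_p$ has
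a point by the Hasse-Weil bound, so $X_{\ba}(\Q_p)\ne\emptyset$. We may assume
that $\theta$ is not a square. We must then show that
$v_p(\langle P,y\rangle)$ is even for $y=\pi(x)$, where $x$ is a primitive
solution. The vector $y$ is primitive: if, say, $p$ divides $u_3,x_0,x_1,x_2$,
then $p^4\mid a_3x_3^4$ and so $p\mid x_3$.

Complete $P$ to a hyperbolic pair $P,P'$ in the unimodular lattice $\Z_p^4$.
The orthogonal complement has determinant $-\theta_{\bb}$ up to unit squares,
so it is anisotropic modulo $p$. Write $y=\alpha P+\beta P'+z$ with $z$ in this
complement. Then $\beta=\langle P,y\rangle$ and
$2\alpha\beta=-\langle z,z\rangle$. If $p\mid\beta$, then $p\mid z$. In that
case $\alpha$ is a unit and $v_p(\beta)=v_p(\langle z,z\rangle)$ is even.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p$ be odd, $v_p(b_i)=v_p(b_j)=1$ and $v_p(b_k)=v_p(b_l)=0$. With $g$ as
in \S\ref{sec:exp},
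\[
 \rho_p(\bb)=\begin{cases}
 g(p)\left(1+\Jac{-b_kb_l}{p}\right)&\text{if }\chi_\theta(p)=1,\\
 g(p)&\text{if }\chi_\theta(p)=-1.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Let $u_0,\dots,u_3$ be units. The units $-a_j/a_i$ and $-a_l/a_k$ have product
$\theta$ up to squares. If one of them is a fourth power, then $X_{\ba}$ has
an obvious $\Q_p$-point. If neither is, then $a_ix_i^4+a_jx_j^4$ and
$a_kx_k^4+a_lx_l^4$ have valuations $1$ and $0$ modulo $4$ at all non-zero
arguments, and there is no point.

Suppose that $\chi_\theta(p)=1$, so that only solubility matters. If $-b_kb_l$
is not a square, then neither ratio is, and $\rho_p(\bb)=0$. Otherwise both
ratios are squares. For $p\equiv3\bmod4$ they are then fourth powers, and
$\rho_p(\bb)=1$. For $p\equiv1\bmod4$ they are fourth powers independently,
each for half of the $\bu$, and $\rho_p(\bb)=3/4$.

Suppose that $\chi_\theta(p)=-1$. Exactly one ratio is a square. What follows
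is symmetric in the two pairs, so say $-a_l/a_k=c^2$. Take the trivial
factorisation of $\ba$ and the vector $P$ with $P_k=c$, $P_l=1$, $P_i=P_j=0$.
Up to a constant, the symbol is $(-1)^{v_p(x_k^2-cx_l^2)}$. If
$p\equiv3\bmod4$, then $c^2$ is a fourth power and there is a point. We can
choose the sign of $c$ so that $c$ is not a square. Then $v_p(x_k^2-cx_l^2)$
is always even, and $\eta_p(\ba)=1$. If $p\equiv1\bmod4$, note that
\[
 (x_k^2-cx_l^2)(x_k^2+cx_l^2)=-(a_ix_i^4+a_jx_j^4)/a_k
\]
has odd valuation. So $x_l\mapsto\sqrt{-1}\,x_l$ changes the symbol, and
$\eta_p(\ba)=0$.
\end{proof}

Two examples will show that the leading constants are positive.

\begin{lemma}\label{lem:ex}
Let $q\equiv1\bmod 8\prod_{p\le p_0}p$ be prime. The vectors $\bA=(1,-1,1,1)$
and $\bA=(1,-1,q,-q^2)$ lie in $\Phi$. Both satisfy $\eta_v(\bA)=1$ for
$v=\infty$ and for all $v\mid m_{\bA}$.
\end{lemma}

\begin{proof}
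We have $\theta_{\bA}=-1$ and $\theta_{\bA}=q^3$ respectively. Both surfaces
contain $(1:1:0:0)$, and $P=(1,-1,0,0)$ gives the symbol
$(\theta,x_0^2+x_1^2)_v$. In the first case this is always $1$. In the second
case $\theta$ is a square at all the places in question except $q$. Now
\[
 (x_0^2+x_1^2)(x_0^2-x_1^2)=(qx_3^2)^2-q(x_2^2)^2
\]
is a norm from $\Q_q(\sqrt q)$, so both factors have the same symbol. For a
primitive solution $x_0$ is a unit and $x_1^2\equiv\pm x_0^2\bmod q$. So one
factor is congruent to $2x_0^2$, and hence is a square.
\end{proof}

\section{Analytic preliminaries}\label{sec:an}
We use three classical estimates. The first is that, for squarefree $d\ne1$
and any $\eps>0$,
\begin{equation}\label{eq:SW}
 \Big|\sum_{p\le x}\frac{\chi_d(p)}p\Big|\le\eps\log|d|+O_\eps(1).
\end{equation}
It follows by treating the primes up to $\exp(|d|^\eps)$ trivially and the
others by the Siegel-Walfisz theorem. The second is a weak form of
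\cite[Lemma 2]{FI10}. If $\alpha_d,\beta_r$ are supported on odd positive
integers and bounded by $1$, then for $D,x\ge2$
\begin{equation}\label{eq:bil}
 \sum_{d\le D}\sum_{r\le x}\alpha_d\beta_r\Jac dr
 \ll Dx\,\min(D,x)^{-1/6}(\log Dx)^2 .
\end{equation}
The third is a case of \cite[Theorem 2.14]{MV07}. If $f$ is multiplicative and
supported on squarefree integers, with $0\le f(p)\le3$, then for $x\ge2$
\begin{equation}\label{eq:mult}
 \sum_{r\le x}f(r)\ll\frac x{\log x}\prod_{p\le x}\Big(1+\frac{f(p)}p\Big).
\end{equation}

\subsection{Good moduli}
From now on $C=2000$, and $\eps>0$ is a sufficiently small absolute constant.

\begin{definition}
A squarefree $n\in\N$ is \emph{good} if every $d\mid n$ with $d\ne1$ satisfies
\begin{equation}\label{eq:good}
 \Big|\sum_{r\le x}\chi_d(r)\Big|\le xL^{-C}+Z\ \text{ for all }0<x\le T,
 \qquad
 \Big|\sum_{p\le T}\frac{\chi_d(p)}p\Big|\le\eps\log L .
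\end{equation}
The other squarefree $n\in\N$ are \emph{bad}.
\end{definition}

As in \cite{HB93}, we treat small moduli by the Siegel-Walfisz theorem and
large ones by the bilinear estimate.

\begin{lemma}\label{lem:bad}
We have $\sum_{n\text{ bad}}6^{\omega(n)}n^{-1-1/L}\ll L^{-C}$.
\end{lemma}

\begin{proof}
Let $W=L^{6(4C+41)}$, so that $4W<Z$ for large $T$. If $|d|\le W$, then
\eqref{eq:good} holds, by periodicity and by \eqref{eq:SW} with a smaller
$\eps$. For squarefree $d$ with $|d|>W$ put
\[
 \Delta(d)=\int_W^{2T}\Big(\Big|\sum_{r\le x}\chi_d(r)\Big|
 +\Big|\sum_{p\le x}\chi_d(p)\Big|\Big)\frac{dx}{x^2}.
\]
Separate the $d$ by sign and parity, and apply \eqref{eq:bil} under the
integral. For $D\ge W$ this gives
$\sum_{D<|d|\le2D}\Delta(d)\ll DW^{-1/6}L(L+\log D)^2$. Hence
\[
 \sum_{|d|>W}\Delta(d)|d|^{-1-1/L}\ll L^4W^{-1/6}.
\]

If the first inequality in \eqref{eq:good} fails at $x$, then $x>Z$, and the
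sum has absolute value at least $xL^{-C}/2$ throughout $[x,x+xL^{-C}/2]$. So
$\Delta(d)\gg L^{-2C}$. If the second fails, then $\Delta(d)\ge1$, since
partial summation bounds that sum by $\log\log W+\Delta(d)+O(1)$. Every bad
$n$ is a multiple of such a $d$, so
\[
 \sum_{n\text{ bad}}n^{-1-1/L}\ll\zeta(1+1/L)\,L^{2C+4}W^{-1/6}
 \ll L^{-2C-36}.
\]
The sum of $36^{\omega(n)}n^{-1-1/L}$ over squarefree $n$ is $O(L^{36})$, and
we conclude by Cauchy-Schwarz.
\end{proof}

\subsection{Sums over boxes}
Let $n\in\N$ be even and squarefree, and let $1\le U_i\le T$. Put
$V=U_0U_1U_2U_3$ and
\begin{gather*}
 \cU=\{\bu\in\N^4:u_i\le U_i,\ nu_0u_1u_2u_3\text{ squarefree}\},\\
 \kappa(n)=\prod_p\Big(1-\frac1p\Big)^4
 \Big(1+\frac{4\cdot1_{p\nmid n}}p\Big)\le1 .
\end{gather*}
Call $U_i$ \emph{long} if $U_i\ge Z^2$, and \emph{short} otherwise.

\begin{lemma}\label{lem:box}
\leavevmode
\begin{enumerate}
\item If all $U_i$ are long, then
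$\#\cU=\kappa(n)V+O(16^{\omega(n)}L^{-C}V)$.
\item Let $n$ be good and $d_0,\dots,d_3\mid n$. If there is an $i$ with $U_i$
long and $d_i\ne1$, then
$\sum_{\bu\in\cU}\prod_j\chi_{d_j}(u_j)\ll16^{\omega(n)}L^{-C}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indicator function of the squarefreeness condition is
$\sum_{e_j\mid u_j}h(\be)$, where $h$ is the multiplicative function on $\N^4$
whose generating polynomial at $p$ is
$(1+1_{p\nmid n}\sum_jX_j)\prod_j(1-X_j)$. This polynomial has no linear
terms if $p\nmid n$. Therefore
\[
 \sum_{\be}\frac{|h(\be)|}{(e_0e_1e_2e_3)^{2/3}}\ll16^{\omega(n)},\qquad
 \sum_{\be}\frac{h(\be)}{e_0e_1e_2e_3}=\kappa(n).
\]
With $x_j=U_j/e_j$ we have
\[
 \sum_{\bu\in\cU}\prod_j\chi_{d_j}(u_j)
 =\sum_{\be}h(\be)\prod_j\Big(\chi_{d_j}(e_j)\sum_{r\le x_j}\chi_{d_j}(r)\Big).
\]
For (1), take all $d_j=1$ and use
$\prod_j\lfloor x_j\rfloor=(1+O(\sum_jx_j^{-1/3}))\prod_jx_j$. For (2), bound
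the $i$-th inner sum by
\[
 \min(x_i,\,x_iL^{-C}+Z)\le x_i\big(L^{-C}+(Z/x_i)^{1/3}\big)
\]
and the others by $x_j$. In both cases it remains to note that
$(Z/x_j)^{1/3}\le e_j^{1/3}L^{-C}$ when $U_j$ is long.
\end{proof}

\section{Counting}\label{sec:count}
Given $\bA\in\Phi$, the vector $\bt\in\N^6$ will always be such that $mt$ is
squarefree, where $t=\prod_{ij}t_{ij}$. Define $\bb$ by \eqref{eq:fact}. The
$\bu$ that complete \eqref{eq:fact} to a vector with $\max|a_i|\le T$ form the
set $\cU$ of the previous section, with
\begin{equation}\label{eq:V}
 n=mt,\qquad U_i=\Big(\frac T{|b_i|}\Big)^{1/2},\qquad
 \#\cU\le V=\frac{T^2}{|\theta_{\bA}|^{1/2}\,t}.
\end{equation}
This set is empty unless all $U_i\ge1$. In that case $t\le T^2$, and the point
$\xi(\bt)=(\log t_{ij}/L)_{ij}$ lies in the polytope
\[
 \cR=\Big\{\xi\in\R_{\ge0}^6:\sum_{j\ne i}\xi_{ij}\le1\text{ for all }i\Big\}.
\]

\subsection{Reductions}
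\begin{lemma}\label{lem:atyp}
Only $O(T^2L^2)$ elements of $N^{\Br}(T)$ are not typical.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi} it is enough to prove the bound
$O(|\theta_{\bA}|^{-1/2}T^2L^2)$ for each $\bA$. For the vectors with at most
two $t_{ij}>1$, this follows by summing \eqref{eq:V}.

It remains to treat $\bu=\one$. The box
$2^{n_{ij}}\le t_{ij}<2^{n_{ij}+1}$ contains $\prod_i2^{\nu_i/2}$ points,
where $\nu_i=\sum_{j\ne i}n_{ij}$. It contributes only if
$2^{\nu_i}\le T/|A_i|$ for all $i$. A box is determined by the $\nu_i$
together with $n_{01}$ and $n_{02}$, and there are $O(L^2)$ choices for the
last two. Summing four geometric series gives the bound.
\end{proof}

Now let $\bA\in\Phi$ be such that $\theta=\theta_{\bA}$ is not a square, and
let $M$ be as in \eqref{eq:M}. Let $N_{\bA}(T)$ be the number of pairs
$(\bt,\bu)$ with $\bu\in\cU$ for which $\cA$ obstructs the Hasse principle on
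$X_{\ba}$. The function
\[
 \varphi(\bt)=\eta_\infty(\bA)\prod_{p\mid m}\rho_p(\bb)\in[0,1]
\]
factors through $G_m^6$. Let $\overline\varphi$ be its mean on this group, and
put
\begin{gather*}
 J=\Gamma(M)^{-6}\int_{\cR}\prod_{ij}\xi_{ij}^{M-1}\,d\xi,\\
 c_{\bA}=\frac{J\,\overline\varphi}{2|\theta|^{1/2}}
 \prod_p\Big(1-\frac1p\Big)^{4+6M}
 \Big(1+1_{p\nmid m}\frac{4+6g(p)}p\Big).
\end{gather*}
By \eqref{eq:g} the series $\sum_{p\nmid m}(g(p)-M)/p$ converges, so the
product converges to a positive number. The next two subsections prove the
following.

\begin{proposition}\label{prop:A}
We have $N_{\bA}(T)\ll|\theta|^{-2/5}T^2L^{6M}$ uniformly in $\bA$. For fixed
$\bA$ we have $N_{\bA}(T)=(c_{\bA}+o(1))T^2L^{6M}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cases}]
The first estimate follows from Proposition \ref{prop:gen}(2) and Lemma
\ref{lem:atyp}. By Proposition \ref{prop:gen}(1) and the same lemma, each of
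the other two counts equals $\sum_{\bA}N_{\bA}(T)+O(T^2L^2)$, summed over the
relevant $\bA\in\Phi$. Proposition \ref{prop:A}, \eqref{eq:Phi} and dominated
convergence give the asymptotic formulas, with
\[
 A=\sum_{\theta_{\bA}\in-\Q^{\times2}}c_{\bA},\qquad
 B=\sum_{\theta_{\bA}\notin\pm\Q^{\times2}}c_{\bA}.
\]
All terms are non-negative. In each sum, Lemma \ref{lem:ex} provides a term
with $\varphi(\one)>0$, and hence with $c_{\bA}>0$.
\end{proof}

\begin{remark}\label{rem:primitive}
In \eqref{eq:fact} we have $\gcd(\ba)=\gcd(\bA)$. To count primitive $\ba$,
restrict these sums to primitive $\bA$. Both vectors in Lemma \ref{lem:ex} are
primitive.
\end{remark}

Summing \eqref{eq:V} gives $N_{\bA}(T)\ll|\theta|^{-1/2}T^2L^6$. This proves
the upper bound in Proposition \ref{prop:A} when $|\theta|>L^{40}$. We assume
from now on that
\[
 |\theta|\le L^{40},\qquad\text{so that }m\ll L^{40}.
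\]
Implied constants do not depend on $\bA$ unless we say that $\bA$ is fixed. By
the divisor bound, $2^{\omega(m)}\ll|\theta|^\eps$. Let $f$ be a linear
combination of $1,\chi_{-1},\chi_\theta,\chi_{-\theta}$ with bounded real
coefficients and with mean $\overline f$ over the primes. Then \eqref{eq:SW}
gives
\begin{equation}\label{eq:mertens}
 \exp\Big(\sum_{p\le T,\ p\nmid m}\frac{f(p)}p\Big)
 \ll|\theta|^{O(\eps)}L^{\overline f}\le L^{\overline f+O(\eps)} .
\end{equation}

\subsection{The sum over $\bu$}
Put $\rho(\bt)=\varphi(\bt)\prod_{p\mid t}\rho_p(\bb)$. The next lemma is the
source of the factor $1/2$ in $c_{\bA}$.

\begin{lemma}\label{lem:half}
For each $\bt$ there is a function $s:G_n^4\to\{0,\pm1\}$ with the following
properties.
\begin{enumerate}
\item For $\bu\in\cU$, the algebra $\cA$ obstructs the Hasse principle on
$X_{\ba}$ if and only if $s(\bu)=-1$.
\item The function $s^2$ has mean $\rho(\bt)$ and is invariant under the
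diagonal copy of $G_n$.
\item The function $s$ has mean $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y_{\bb}(\Q)=\emptyset$, then $Y_{\bb}$ is insoluble over $\R$ or over some
$\Q_p$ with $p\mid n$. Then $\rho(\bt)=0$ and we take $s=0$. Otherwise fix a
primitive $P\in\Z^4$ on $Y_{\bb}$ and put
\[
 s(\bu)=s_\infty(\one)\prod_{p\mid n}s_p(\bu).
\]
By \eqref{eq:scale} this is a function on $G_n^4$. For $\bu\in\cU$ we have
$s_\infty(\bu)=s_\infty(\one)$, and $s_p(\bu)=1$ for all $p\nmid n$ by Lemma
\ref{lem:one}. So $s(\bu)=\prod_vs_v(\bu)$. This proves (1), because a class
of order $2$ that takes two values at some place gives no obstruction.

The mean of $s^2$ is $\rho(\bt)$ by definition. For
$\lambda=(\lambda_p)_p\in G_n$, the scaling relation gives
\[
 s(\lambda\bu)=s(\bu)\prod_{p\mid n}(\theta,\lambda_p)_p ,
\]
which completes (2). The field $\Q(\sqrt\theta)$ is ramified at some prime
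$p$, necessarily dividing $m$. Some unit of $\Z_p$ is then not a local norm.
Hence there is a $\lambda$ with $s(\lambda\bu)=-s(\bu)$ for all $\bu$, and (3)
follows.
\end{proof}

For $z\in\{0,4\}$ and $\mathcal S\subset\cR$, define
\[
 \Sigma_z(\mathcal S)=\sum_{\xi(\bt)\in\mathcal S}
 \rho(\bt)\prod_{p\mid t}\frac1{p+z}.
\]

\begin{lemma}\label{lem:u}
For $0<\delta<1$ we have
\[
 \frac{|\theta|^{1/2}}{T^2}N_{\bA}(T)=\frac{\kappa(m)}2\Sigma_4(\delta\cR)
 +O\big(\Sigma_0(\cR\setminus\delta\cR)\big)+O_\delta\big(L^{6M-1/20}\big).
\]
\end{lemma}

\begin{proof}
Consider the $\bt$ with all $U_i\ge1$, and let $N(\bt)$ be the number of
$\bu\in\cU$ with $s(\bu)=-1$. By \eqref{eq:V}, each $\bt$ contributes at most
$1/t$ to the left-hand side, and the same is true of $\Sigma_4$. We first
discard two sets of $\bt$ using this trivial bound.

\emph{Bad moduli.} Since $n^{1/L}\ll1$, Lemma \ref{lem:bad} shows that the
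$\bt$ with $n$ bad contribute $O(mL^{-C})=O(1)$.

\emph{Two short sides.} Suppose that $U_0$ and $U_1$, say, are short. We may
assume that $\rho(\bt)>0$, as otherwise $s=0$. By Lemma \ref{lem:two}, every
$p\mid t$ then has $g(p)>0$. Such primes have density $\nu=1$ if
$\theta\in-\Q^{\times2}$, and $\nu=3/4$ otherwise. By \eqref{eq:mertens},
\[
 \Pi:=\prod_{p\le T,\ p\nmid m,\ g(p)>0}\Big(1+\frac1p\Big)
 \ll L^{\nu+O(\eps)} .
\]
Given the other variables, the condition $1\le U_1<Z^2$ confines $t_{12}$ to
an interval $(x/Z^4,x]$, so $\sum1/t_{12}\ll\log Z$. Likewise
$r=t_{01}t_{02}t_{03}$ lies in such an interval, with
$x=T/|A_0|\ge TL^{-40}$. Each $r$ arises at most $3^{\omega(r)}$ times, and
\eqref{eq:mult} on dyadic intervals gives
$\sum3^{\omega(r)}/r\ll(\log Z)\Pi^3/L$. The variables $t_{13}$ and $t_{23}$
contribute at most $\Pi^2$. The total is $O(L^{5\nu-1+O(\eps)})$. This is
acceptable, because $5\nu-1$ equals $4=\frac{33}8-\frac18$ in the first case
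and $\frac{11}4=\frac{45}{16}-\frac1{16}$ in the second.

\emph{The remaining $\bt$.} Now $n$ is good and at most one $U_i$ is short.
Expand $s^2$ and $s$ in the $16^{\omega(n)+1}$ characters
$\prod_i\chi_{d_i}(u_i)$ of $G_n^4$. All coefficients have absolute value at
most $1$. By diagonal invariance, a non-trivial character occurring in $s^2$
has at least two $d_i\ne1$. So Lemma \ref{lem:box}(2) applies to it, and
\[
 N(\bt)\le\sum_{\bu\in\cU}s(\bu)^2
 =\rho(\bt)\,\#\cU+O\big(256^{\omega(n)}L^{-C}V\big).
\]
We use this bound, with $\#\cU\le V$, when $\xi(\bt)\notin\delta\cR$.

When $\xi(\bt)\in\delta\cR$, every $U_i\ge T^{(1-\delta)/2}L^{-20}$ is long,
provided that $T$ is large in terms of $\delta$. Lemma \ref{lem:box} then
applies to all characters. As $s$ has mean zero,
\[
 N(\bt)=\frac12\sum_{\bu\in\cU}\big(s(\bu)^2-s(\bu)\big)
 =\frac12\rho(\bt)\kappa(n)V+O\big(256^{\omega(n)}L^{-C}V\big).
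\]
Since $\kappa(n)/t=\kappa(m)\prod_{p\mid t}(p+4)^{-1}$, this gives the main
term. The error terms contribute
\[
 \ll L^{-C}\,256^{\omega(m)}\prod_{p\le T}\Big(1+\frac{6\cdot256}p\Big)
 \ll L^{1537-C}\ll1 .\qedhere
\]
\end{proof}

\subsection{The main term}
\begin{lemma}\label{lem:t}
Let $z\in\{0,4\}$. Then $\Sigma_z(\cR)\ll|\theta|^{1/10}L^{6M}$. For fixed
$\bA$ and $0<\delta\le1$ we have
\[
 \lim_{T\to\infty}\frac{\Sigma_z(\delta\cR)}{L^{6M}}
 =\delta^{6M}J\,\overline\varphi\,\mathfrak S_z,\qquad
 \mathfrak S_z=\prod_p\Big(1-\frac1p\Big)^{6M}
 \Big(1+1_{p\nmid m}\frac{6g(p)}{p+z}\Big).
\]
\end{lemma}

\begin{proof}
Fix integers $\lambda_{ij}\ge1$, on which implied constants may depend, and
consider the convergent series
\[
 D(\lambda)=\sum_{\bt}\rho(\bt)\prod_{p\mid t}\frac1{p+z}
 \prod_{ij}t_{ij}^{-\lambda_{ij}/L}.
\]
We claim that $D(\lambda)\ll|\theta|^{1/10}L^{6M}$, and that for fixed $\bA$
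\begin{equation}\label{eq:laplace}
 L^{-6M}D(\lambda)\longrightarrow
 \overline\varphi\,\mathfrak S_z\prod_{ij}\lambda_{ij}^{-M}.
\end{equation}

\emph{Expansion into Euler products.} By Lemma \ref{lem:two},
\[
 \rho(\bt)=\varphi(\bt)\prod_{p\mid t}g(p)\;\prod_{ij}\sum_{e_{ij}\mid t_{ij}}
 \Jac{-A_kA_l\,t_{ik}t_{il}t_{jk}t_{jl}}{e_{ij}},
\]
where the $e_{ij}$ are composed of primes with $\chi_\theta(p)=1$. At such
primes $g(p)\le1/2$. Write
$\varphi(\bt)=\sum_{\bd}\widehat\varphi(\bd)\prod_{ij}\chi_{d_{ij}}(t_{ij})$
with $d_{ij}\mid m$. There are $O(|\theta|^{6\eps})$ terms, with
$|\widehat\varphi(\bd)|\le1$ and $\widehat\varphi(\one)=\overline\varphi$. Put
$e=\prod_{ij}e_{ij}$ and sum over the quotients $t_{ij}/e_{ij}$ first. This
gives the absolutely convergent expansion
\[
 D(\lambda)=\sum_{\bd}\widehat\varphi(\bd)
 \sum_{\be}w(\bd,\be)\Lambda(\bd,\be).
\]
Here $me$ is squarefree, $w(\bd,\one)=1$,
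$|w(\bd,\be)|\le2^{-\omega(e)}e^{-1-1/L}$, and
\begin{gather*}
 \Lambda(\bd,\be)=\prod_{p\nmid me}\Big(1+\frac{g(p)}{p+z}
 \sum_{ij}\psi_{ij}(p)p^{-\lambda_{ij}/L}\Big),\\
 \psi_{ij}(p)=\chi_{d_{ij}}(p)\Jac p{e_{ik}e_{il}e_{jk}e_{jl}}.
\end{gather*}
All the Euler factors are positive. The sums
$\sum_{p\le T}(1-p^{-\lambda_{ij}/L})/p$ and $\sum_{p>T}p^{-1-1/L}$ are
bounded, so
\begin{equation}\label{eq:Lambda}
 \Lambda(\bd,\be)\ll\prod_{ij}
 \exp\Big(\sum_{p\le T,\ p\nmid me}\frac{g(p)\psi_{ij}(p)}p\Big).
\end{equation}
By \eqref{eq:mertens}, each of the six factors is $O(|\theta|^{O(\eps)}L^M)$.

\emph{The terms with $\be\ne\one$.} Those with $me$ bad contribute
$O(mL^{6-C})=O(1)$, by Lemma \ref{lem:bad}. Suppose that $me$ is good and
that, say, $e_{01}>1$. Let $ij$ be one of the pairs $02,03,12,13$. By
\eqref{eq:g} and quadratic reciprocity, on the primes $p\nmid me$ the function
$g\psi_{ij}$ is a linear combination of characters $\chi_d$ with
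$e_{01}\mid d$ and $d\mid me$. The absolute values of the coefficients add up
to at most $1$. By \eqref{eq:good}, the factor of \eqref{eq:Lambda} indexed by
$ij$ is therefore at most $L^\eps\exp(\sum_{p\mid me}1/p)$. Using
\eqref{eq:mertens} once more, we find that all these terms contribute
\[
 \ll L^{2M+O(\eps)}\prod_{p\nmid m,\ \chi_\theta(p)=1}
 \Big(1+\frac{3\exp(4/p)}{p^{1+1/L}}\Big)\ll L^{2M+3/2+O(\eps)}.
\]
This is $O(L^{6M-1/4})$, since $4M\ge15/8$.

\emph{The terms with $\be=\one$.} Together they are
$O(|\theta|^{O(\eps)}L^{6M})$, which proves the upper bound for $D(\lambda)$.
Now fix $\bA$. If some $d_{ij}\ne1$, then $\chi_{d_{ij}}(p)=-1$ for half of
the primes, while $g(p)\ge3/8$ for at least three quarters of them. So
\eqref{eq:Lambda} gives $\Lambda(\bd,\one)=o(L^{6M})$. Finally, as
$\sum_{p\nmid m}(g(p)-M)/p$ converges, taking logarithms and applying Abel's
theorem gives
\[
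 \Lambda(\one,\one)\prod_{ij}\zeta(1+\lambda_{ij}/L)^{-M}
 \longrightarrow\mathfrak S_z .
\]
This proves \eqref{eq:laplace}.

\emph{Conclusion.} If $\xi(\bt)\in\cR$, then $t\le T^2$. Hence
$\Sigma_z(\cR)\ll D(\one)$, which is the required upper bound. For the limit,
let $\mu_T$ be the positive measure with mass
$L^{-6M}\rho(\bt)t^{-1/L}\prod_{p\mid t}(p+z)^{-1}$ at each $\xi(\bt)$, and
let
\[
 \mu=\overline\varphi\,\mathfrak S_z\,\Gamma(M)^{-6}
 \prod_{ij}\xi_{ij}^{M-1}\exp(-\xi_{ij})\,d\xi
 \qquad\text{on }\R_{>0}^6 .
\]
View both as measures on $[0,1]^6$ through the coordinates $\exp(-\xi_{ij})$.
Then \eqref{eq:laplace} says that every moment of $\mu_T$ converges to the
corresponding moment of $\mu$. By the Weierstrass approximation theorem,
$\mu_T\to\mu$ weakly. The function
$1_{\delta\cR}(\xi)\exp(\sum_{ij}\xi_{ij})$ is bounded, and it is continuous
outside a $\mu$-null set. Integrating it gives the stated limit.
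\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
The upper bound follows from Lemma \ref{lem:u} with $\delta=1/2$ and Lemma
\ref{lem:t}. Now fix $\bA$. We have
$c_{\bA}=\frac12|\theta|^{-1/2}\kappa(m)J\,\overline\varphi\,\mathfrak S_4$,
so the same two lemmas give
\[
 \limsup_{T\to\infty}\Big|\frac{N_{\bA}(T)}{T^2L^{6M}}-c_{\bA}\Big|
 \ll_{\bA}1-\delta^{6M}
\]
for every $0<\delta<1$. Letting $\delta\to1$ completes the proof.
\end{proof}

\end{document}
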